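\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{2^{*}_{s}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Fractional Choquard equation without penalization]{Multiplicity and concentration for a fractional Choquard equation without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ambrosio on the number and the concentration of positive solutions of
$$
\e^{2s}(-\Delta)^{s}u+V(x)u=\e^{\mu-N}\left(\frac{1}{|x|^{\mu}}*F(u)\right)f(u)\quad\mbox{in }\R^{N},
$$
where $V$ has a potential well and $f$ is continuous, superlinear and subcritical. The equation is never modified: the functions located in the well form an open and closed part of a low energy sublevel, and Ljusternik-Schnirelmann theory applies to that part. The maximum points are then located by a mean value inequality. The argument also removes two restrictions on the exponents.
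\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $s\in(0,1)$, $N>2s$ and $0<\mu<N$. We study, for small $\e>0$, the fractional Choquard equation
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}u+V(x)u=\e^{\mu-N}\left(\frac{1}{|x|^{\mu}}*F(u)\right)f(u)\quad\mbox{in }\R^{N}.
\end{equation}
Here $(-\Delta)^{s}$ is the operator with Fourier symbol $|\xi|^{2s}$. The potential $V$ is continuous, possibly unbounded, and such that
\begin{itemize}
\item[$(V_1)$] $V_{0}:=\inf_{\R^{N}}V>0$;
\item[$(V_2)$] $V_{0}<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^{N}$.
\end{itemize}
The function $f:\R\to\R$ is continuous and vanishes on $(-\infty,0]$. With $F(t)=\int_{0}^{t}f$ and $\p=\frac{2N}{N-2s}$, we assume that
\begin{itemize}
\item[$(f_1)$] $f(t)/t\to0$ as $t\to0$;
\item[$(f_2)$] $f(t)/t^{q-1}\to0$ as $t\to\infty$, for some $q\in\left(2,\frac{\p}{2}\left(2-\frac{\mu}{N}\right)\right)$;
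\item[$(f_3)$] $0<2F(t)\le f(t)t$ for $t>0$;
\item[$(f_4)$] $f(t)/t$ is nondecreasing for $t>0$.
\end{itemize}

For $s=1$, equations of this type go back to Pekar's polaron model and to Lieb \cite{Lieb}; see the survey \cite{MVS}, and see \cite{DSS} for $s<1$. Under a local condition such as $(V_2)$, the usual tool is the penalization of del Pino and Felmer \cite{DPF}: one changes $f$ outside $\Lambda$, solves the new problem, and shows that its solutions do not feel the change. In this way Alves and Yang \cite{AY}, for $s=1$, and Ambrosio \cite{A}, for \eqref{P}, bounded the number of positive solutions from below by a category. Cingolani and Tanaka \cite{CT} treated $s=1$, bounded $V$ and much more general $f$ without penalization. They use a deformation of the tails of functions, and their bound is in terms of the cup-length, which can be weaker. Cingolani and Gallo \cite{CG} obtained a cup-length bound for the fractional Schr\"odinger equation.

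Our purpose is to reprove the theorem of \cite{A} by simpler means. Put
$$
M=\{x\in\Lambda:V(x)=V_{0}\},\qquad M_{\delta}=\{x\in\R^{N}:\dist(x,M)\le\delta\}.
$$
The set $M$ is compact by $(V_2)$. As usual, $\cat_{X}(Y)$ is the smallest number of closed sets, each contractible in $X$, needed to cover $Y$.

\begin{thm}\label{main}
Assume $(V_1)$-$(V_2)$ and $(f_1)$-$(f_4)$, and let $\delta>0$ satisfy $M_{\delta}\subset\Lambda$. There is $\e_{\delta}>0$ such that \eqref{P} has at least $\cat_{M_{\delta}}(M)$ positive continuous weak solutions for every $\e\in(0,\e_{\delta})$. Each of them attains its maximum. If $x_{\e}$ is a global maximum point of any of them, then
$$
\dist(x_{\e},M)\to0\quad\mbox{and}\quad V(x_{\e})\to V_{0}\qquad\mbox{as }\e\to0.
$$
\end{thm}

\noindent
This contains \cite[Theorem 1.1]{A}, which requires in addition $\mu<2s$ and $q<\frac{2(N-\mu)}{N-2s}$. Those conditions give an a priori $L^{\infty}$ bound for the convolution term, on which the penalization depends. Here the only restriction is $(f_2)$, which forces $\mu<4s$.

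The proof starts from the fact that $V_{0}$ is the infimum of $V$ over all of $\R^{N}$. A function on the Nehari manifold whose energy is almost the ground state level must therefore be a single bump, sitting where $V$ is almost $V_{0}$. Such a bump cannot cross $\partial\Lambda$. Hence the bumps in $\Lambda$ form an open and closed part of a low sublevel of the \emph{original} functional. This part satisfies the Palais-Smale condition and contains a copy of $M$, which yields the solutions. They satisfy $u^{\p}\le\Gamma*u^{\p}$ after rescaling, for one fixed kernel $\Gamma$, and this locates their maxima. The penalized problem, the nonlocal cut-off estimates, the Moser iteration and the study of the regularity of ground states in \cite{A} are thus not needed. The method does not extend to wells whose bottom lies above $\inf_{\R^{N}}V$, such as those allowed in \cite{CT}.

Several ideas are borrowed. The reduction to the unit sphere is that of Szulkin and Weth \cite{SW}. The comparison of categories through a barycenter is due to Benci and Cerami \cite{BC}, and to Cingolani and Lazzo \cite{CL} for potentials. Cao and Noussair \cite{CN} separated wells by a barycenter on the Nehari manifold, and Cingolani, Clapp and Secchi \cite{CCS} estimated the category through a union of components of a sublevel. Our mean value inequality is a condensed form of the familiar bootstrap with the Bessel kernel, as in \cite{FQT}. No result of \cite{A} is used.

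Section 2 contains the variational framework and a compactness lemma, which is applied to the limit problem in Section 3. Section 4 describes the low energy functions in the well, and Section 5 proves Theorem \ref{main}.

\section{Functional setting}

\noindent
We write $|\cdot|_{p}$ and $|\cdot|_{p,A}$ for the norms of $L^{p}(\R^{N})$ and $L^{p}(A)$, and $p'$ for the conjugate exponent. Integrals are over $\R^{N}$ unless otherwise indicated, and constants $C$ never depend on $\e$. Let $K(x)=|x|^{-\mu}$ and $V_{\e}(x)=V(\e x)$ for $\e>0$. The function $u(x/\e)$ solves \eqref{P} exactly when
\begin{equation}\label{R}
(-\Delta)^{s}u+V_{\e}u=(K*F(u))f(u)\quad\mbox{in }\R^{N}.
\end{equation}
We also allow $\e=0$ in \eqref{R}, the potential being then the constant $V_{0}$. For $\e\ge0$, let $H_{\e}$ be the Hilbert space of all $u\in H^{s}(\R^{N})$ for which
$$
\|u\|_{\e}^{2}=(u,u)_{\e}=|(-\Delta)^{s/2}u|_{2}^{2}+\int V_{\e}u^{2}
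$$
is finite, and let $\Sp_{\e}$ be its unit sphere. By $(V_1)$, $\|u\|_{0}\le\|u\|_{\e}$. The space $H_{0}=H^{s}(\R^{N})$ embeds in $L^{p}$ for $2\le p\le\p$, and compactly in $L^{p}_{loc}$ for $p<\p$; see \cite{DPV}.

Put $\sigma=\frac{2N}{2N-\mu}$. By $(f_2)$,
$$
2<2\sigma<q\sigma<\p ,
$$
and the Hardy-Littlewood-Sobolev inequality \cite{LL} reads $|K*g|_{\sigma'}\le C|g|_{\sigma}$. The function $f$ is nondecreasing, and for every $\eta>0$ we have $0\le f(t)\le\eta|t|+C_{\eta}|t|^{q-1}$. Hence, by H\"older's inequality, for every measurable set $A$,
\begin{gather}
|f(u)\varphi|_{\sigma,A}\le\eta\,|u|_{2\sigma,A}\,|\varphi|_{2\sigma,A}+C_{\eta}\,|u|_{q\sigma,A}^{q-1}\,|\varphi|_{q\sigma,A},\label{holder}\\
|K*F(u)|_{\sigma'}\le C|F(u)|_{\sigma}\le C\left(|u|_{2\sigma}^{2}+|u|_{q\sigma}^{q}\right).\label{hls}
\end{gather}
Weak solutions of \eqref{R} are the critical points of the $C^{1}$ functional
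$$
J_{\e}(u)=\frac12\|u\|_{\e}^{2}-\Sigma(u),\qquad \Sigma(u)=\frac12\int(K*F(u))F(u),\qquad u\in H_{\e},
$$
where $\Sigma'(u)\varphi=\int(K*F(u))f(u)\varphi$. From $(f_3)$, \eqref{holder} and \eqref{hls} we get
\begin{gather}
0\le4\Sigma(u)\le\Sigma'(u)u\le C\left(|u|_{2\sigma}^{2}+|u|_{q\sigma}^{q}\right)^{2},\label{Sigma}\\
J_{\e}(u)-\frac14J_{\e}'(u)u=\frac14\|u\|_{\e}^{2}+Q(u),\qquad Q(u)=\frac14\int(K*F(u))\big(f(u)u-2F(u)\big),\label{AR}
\end{gather}
and the integrand of $Q$ is nonnegative. Condition $(f_3)$ also shows that $F(t)/t^{2}$ is nondecreasing for $t>0$.

For $u\in H_{\e}\setminus\{0\}$ define
$$
I_{\e}(u)=\sup_{t>0}J_{\e}(tu),\qquad\mbox{and let}\qquad c=\inf_{\Sp_{0}}I_{0}.
$$
The functional $I_{\e}$ is lower semicontinuous and constant on rays, and it equals $+\infty$ when $u\le0$. By \eqref{Sigma}, $J_{0}$ has a positive infimum on a small sphere around $0$. Thus
$$
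I_{\e}\ge I_{0}\ge c>0 .
$$
The next lemma is the reduction of \cite{SW}. It shows in particular that $c<\infty$.

\begin{lem}\label{fiber}
Let $\e\ge0$ and let $u\in H_{\e}$ with $u^{+}\ne0$. The function $t\mapsto J_{\e}(tu)$ has exactly one critical point $t_{u}>0$, and it is the maximum point. On the open set $\{u^{+}\ne0\}$ the functional $I_{\e}$ is $C^{1}$, and
\begin{equation}\label{red}
I_{\e}'(u)=t_{u}J_{\e}'(t_{u}u),\qquad 2c\le\|t_{u}u\|_{\e}^{2}\le4I_{\e}(u).
\end{equation}
\end{lem}

\begin{proof}
We have $\frac{d}{dt}J_{\e}(tu)=t\left(\|u\|_{\e}^{2}-t^{2}\omega(t,u)\right)$, where
$$
\omega(t,u)=\int\left(K*\frac{F(tu)}{t^{2}}\right)\frac{f(tu)}{t}\,u
$$
is positive, continuous in $(t,u)$ and nondecreasing in $t$. So the derivative vanishes at a single point $t_{u}$, where it passes from positive to negative. Its signs at two fixed points on either side of $t_{u}$ persist under small changes of $u$, so $t_{u}$ is continuous in $u$. Now
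$$
J_{\e}(t_{u}v)-J_{\e}(t_{u}u)\le I_{\e}(v)-I_{\e}(u)\le J_{\e}(t_{v}v)-J_{\e}(t_{v}u),
$$
and by the mean value theorem both ends equal $t_{u}J_{\e}'(t_{u}u)(v-u)+o(\|v-u\|_{\e})$ as $v\to u$. This gives the formula for $I_{\e}'$. The two bounds follow from $c\le J_{\e}(t_{u}u)\le\frac12\|t_{u}u\|_{\e}^{2}$ and from \eqref{AR}.
\end{proof}

\noindent
Since $I_{\e}'(u)u=0$, the derivative of $I_{\e}|_{\Sp_{\e}}$ has the same norm as $I_{\e}'$. By \eqref{red}, the injective map $\Sp_{\e}\ni u\mapsto t_{u}u$ therefore sends critical points of $I_{\e}|_{\Sp_{\e}}$ to nonzero solutions of \eqref{R}. It also sends Palais-Smale sequences to bounded Palais-Smale sequences of $J_{\e}$ at the same level.

A single compactness lemma will serve both for $\e=0$ and for $\e>0$.

\begin{lem}\label{compact}
There is $h\in(0,c]$ with the following property. If $\e\ge0$, $z_{n}\rightharpoonup z\ne0$ in $H_{\e}$, $J_{\e}'(z_{n})\to0$ and $\limsup J_{\e}(z_{n})\le c+h$, then a subsequence of $(z_{n})$ converges to $z$ in $H_{\e}$.
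\end{lem}

\begin{proof}
Let $h\le c$, to be fixed below. We may assume that $z_{n}\to z$ a.e. Put $w_{n}=z_{n}-z$ and $\ell=\limsup\|w_{n}\|_{\e}$. By \eqref{holder} and Vitali's convergence theorem,
\begin{equation}\label{vitali}
f(z_{n})z\to f(z)z\quad\mbox{and}\quad f(2|z|)w_{n}\to0\qquad\mbox{in }L^{\sigma}.
\end{equation}
Also $F(z_{n})\rightharpoonup F(z)$ in $L^{\sigma}$, being bounded and a.e.\ convergent, so $K*F(z_{n})\rightharpoonup K*F(z)$ in $L^{\sigma'}$. Thus $J_{\e}'(z)z=\lim J_{\e}'(z_{n})z=0$. It follows that $z^{+}\ne0$, $t_{z}=1$ and $J_{\e}(z)=I_{\e}(z)\ge c$. By \eqref{AR} and Fatou's lemma,
$$
c+h\ge\limsup\left(\tfrac14\|w_{n}\|_{\e}^{2}+\tfrac14\|z\|_{\e}^{2}+Q(z_{n})\right)\ge\tfrac14\ell^{2}+J_{\e}(z)\ge\tfrac14\ell^{2}+c .
$$
Hence $\ell^{2}\le4h$ and $\limsup\|z_{n}\|_{\e}^{2}\le8c$.

Since $f$ is nondecreasing, $0\le f(z_{n})\le f(2|z|)+f(2|w_{n}|)$. Using $J_{\e}'(z_{n})w_{n}\to0$, then \eqref{hls} and \eqref{vitali}, we find
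$$
\|w_{n}\|_{\e}^{2}=\Sigma'(z_{n})w_{n}+o(1)\le C\big|f(2|w_{n}|)w_{n}\big|_{\sigma}+o(1).
$$
Now \eqref{holder} with $\eta$ small gives $\ell^{2}\le\frac12\ell^{2}+C_{1}\ell^{q}$, where $C_{1}$ does not depend on $\e$, $h$ or the sequence. If $h$ is chosen with $C_{1}(4h)^{(q-2)/2}<\frac12$, then $\ell=0$.
\end{proof}

\section{The autonomous problem}

\noindent
All we need to know about \eqref{R} with $\e=0$ is that minimizing sequences are compact up to translations.

\begin{lem}\label{auto}
Let $u_{n}\in\Sp_{0}$ and $I_{0}(u_{n})\to c$. Along a subsequence, there are $y_{n}\in\R^{N}$ such that $u_{n}(\cdot+y_{n})$ converges in $H_{0}$.
\end{lem}

\begin{proof}
Apply Ekeland's principle \cite{E} to the lower semicontinuous functional $I_{0}$ on $\Sp_{0}$. After changing $u_{n}$ by $o(1)$ in $H_{0}$, we may assume that also $I_{0}'(u_{n})\to0$. Then $z_{n}=t_{u_{n}}u_{n}$ is bounded, $J_{0}(z_{n})\to c$, $J_{0}'(z_{n})\to0$, and $\Sigma'(z_{n})z_{n}=\|z_{n}\|_{0}^{2}\ge2c$. By \eqref{Sigma}, $|z_{n}|_{p}\not\to0$ for some $p\in\{2\sigma,q\sigma\}$.

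Following Lions \cite{Lions}, we sum the Sobolev inequality over the cubes $y+D$, where $D=(0,1)^{N}$ and $y\in\mathbb{Z}^{N}$:
$$
|z_{n}|_{p}^{p}\le C\|z_{n}\|_{0}^{2}\,\sup_{y}|z_{n}|_{p,\,y+D}^{p-2}.
$$
So, along a subsequence, some translates $z_{n}(\cdot+y_{n})$ stay away from $0$ in $L^{p}(D)$ and have a nonzero weak limit. As $J_{0}$ is translation invariant, Lemma \ref{compact} makes a further subsequence converge strongly. It remains to divide by $\|z_{n}\|_{0}$.
\end{proof}

\section{Multiplicity results}

\noindent
Fix $\delta>0$ with $M_{\delta}\subset\Lambda$. We assume $M\ne\emptyset$, since otherwise there is nothing to prove. We also choose the origin of $\R^{N}$ so that $0\notin\Lambda$. For $\e>0$ let $\Lambda_{\e}=\{x:\e x\in\Lambda\}$ and
$$
\beta_{\e}(u)=\frac{1}{|u|_{2}^{2}}\int_{\Lambda_{\e}}\e x\,u^{2}\,dx,\qquad
X_{\e}^{d}=\{u\in\Sp_{\e}:\ I_{\e}(u)\le d,\ \beta_{\e}(u)\in M_{\delta}\}.
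$$
The barycenter $\beta_{\e}$ is continuous on $H_{\e}\setminus\{0\}$ and constant on rays. With $\kappa=\dist(0,M_{\delta})/\sup_{x\in\Lambda}|x|>0$, its definition gives
\begin{equation}\label{mass}
\beta_{\e}(u)\in M_{\delta}\quad\Longrightarrow\quad\int_{\Lambda_{\e}}u^{2}\ge\kappa|u|_{2}^{2}.
\end{equation}
We first place a copy of $M$ in $X_{\e}^{d}$.

\begin{lem}\label{photo}
Let $d>c$. For all small $\e>0$ there is a continuous map $\Phi_{\e}:M\to X_{\e}^{d}$ such that $\beta_{\e}(\Phi_{\e}(y))=y$ for every $y\in M$.
\end{lem}

\begin{proof}
By density and Lemma \ref{fiber}, there is $w\in C_{c}^{\infty}(\R^{N})\setminus\{0\}$ with $I_{0}(w)<d$. Translate it so that $\int x\,w^{2}\,dx=0$, and put $w_{y}=w(\cdot-y/\e)$ for $y\in M$. For small $\e$ all the $w_{y}$ are supported in $\Lambda_{\e}$, and so $\beta_{\e}(w_{y})=y$.

Since $V$ is continuous and equals $V_{0}$ on the compact set $M$, we have $\|w_{y}\|_{\e}\le\lambda\|w\|_{0}$ for all $y\in M$, where $\lambda=\lambda(\e)\ge1$ tends to $1$ as $\e\to0$. As $F(\lambda t)\ge\lambda^{2}F(t)$, we obtain $J_{\e}(\lambda tw_{y})\le\lambda^{4}J_{0}(tw)$ for all $t>0$. Hence $I_{\e}(w_{y})\le\lambda^{4}I_{0}(w)<d$ for small $\e$. Take $\Phi_{\e}(y)=w_{y}/\|w_{y}\|_{\e}$.
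\end{proof}

\noindent
The following lemma is the heart of the proof.

\begin{lem}\label{conc}
Let $\e_{n}\to0^{+}$, $d_{n}\to c$ and $u_{n}\in X_{\e_{n}}^{d_{n}}$. Along a subsequence, there are $y_{n}\in\R^{N}$, $v\in\Sp_{0}$ and $y\in M$ such that
$$
u_{n}(\cdot+y_{n})\to v\ \mbox{ in }H_{0},\qquad\e_{n}y_{n}\to y,\qquad\beta_{\e_{n}}(u_{n})\to y .
$$
\end{lem}

\begin{proof}
Let $t_{n}$ maximize $J_{0}(tu_{n})$. Since $\|u_{n}\|_{0}\le1$, \eqref{red} gives $t_{n}^{2}\ge2c$, and therefore
$$
d_{n}\ge J_{\e_{n}}(t_{n}u_{n})\ge I_{0}(u_{n})+c\int(V_{\e_{n}}-V_{0})u_{n}^{2}.
$$
Because $I_{0}\ge c$ and $V\ge V_{0}$, this forces
\begin{equation}\label{two}
I_{0}(u_{n})\to c,\qquad\int(V_{\e_{n}}-V_{0})u_{n}^{2}\to0 .
\end{equation}
In particular $\|u_{n}\|_{0}\to1$. By Lemma \ref{auto}, along a subsequence, $v_{n}=u_{n}(\cdot+y_{n})\to v\in\Sp_{0}$ in $H_{0}$ and a.e.

Put $\xi_{n}=\e_{n}y_{n}$. If $\dist(\xi_{n},\Lambda)\ge r>0$ for infinitely many $n$, then for these $n$ \eqref{mass} would give $\kappa|v_{n}|_{2}^{2}\le\int_{|x|\ge r/\e_{n}}v_{n}^{2}\to0$, which is false. So we may assume $\xi_{n}\to y\in\overline{\Lambda}$. By Fatou's lemma and \eqref{two},
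$$
(V(y)-V_{0})\,|v|_{2}^{2}\le\liminf\int\big(V(\xi_{n}+\e_{n}x)-V_{0}\big)v_{n}^{2}\,dx=0 .
$$
Thus $V(y)=V_{0}$. By $(V_2)$, $y\notin\partial\Lambda$, and so $y\in M$. Finally, the function $\Upsilon(x)=x\chi_{\Lambda}(x)$ is bounded and continuous at $y$, and $v_{n}^{2}\to v^{2}$ in $L^{1}$. Hence
$$
\beta_{\e_{n}}(u_{n})=\frac{1}{|v_{n}|_{2}^{2}}\int\Upsilon(\xi_{n}+\e_{n}x)\,v_{n}^{2}\,dx\to y .\qedhere
$$
\end{proof}

\begin{lem}\label{well}
There are $b\in(c,c+h]$ and $\e_{0}>0$ such that, for every $\e\in(0,\e_{0})$:
\begin{itemize}
\item[$(a)$] $\dist(\beta_{\e}(u),M)<\delta$ for all $u\in X_{\e}^{b}$;
\item[$(b)$] every sequence $(u_{n})\subset X_{\e}^{b}$ with $I_{\e}'(u_{n})\to0$ has a convergent subsequence.
\end{itemize}
\end{lem}

\begin{proof}
If $(a)$ failed for each of the choices $b=c+h/n$, $\e_{0}=1/n$, we would obtain a sequence contradicting Lemma \ref{conc}.

For $(b)$, let $z_{n}=t_{u_{n}}u_{n}$. This sequence is bounded, $J_{\e}(z_{n})\le c+h$ and $J_{\e}'(z_{n})\to0$. We may assume $z_{n}\rightharpoonup z$. Suppose $z=0$. As $\Lambda_{\e}$ is bounded, \eqref{mass} gives $z_{n}\to0$ in $L^{2}$, hence in $L^{2\sigma}$ and $L^{q\sigma}$ by interpolation. By \eqref{Sigma}, this contradicts $\Sigma'(z_{n})z_{n}=\|z_{n}\|_{\e}^{2}\ge2c$. So $z\ne0$. By Lemma \ref{compact}, a subsequence of $u_{n}=z_{n}/\|z_{n}\|_{\e}$ converges.
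\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent
We use the classical Ljusternik-Schnirelmann theorem in the following form; see \cite{Palais} and \cite[Chapter 5]{W}. We write $\Psi^{d}=\{\Psi\le d\}$.

\begin{thm}\label{LS}
Let $\Sp$ be the unit sphere of a real Hilbert space, let $\Psi\in C^{1}(\Sp,\R)$, and let $-\infty<\inf\Psi<d<k$. Suppose that every sequence $(u_{n})\subset\Psi^{k}$ with $\Psi'(u_{n})\to0$ has a convergent subsequence, and that $d$ is not a critical value. Then $\Psi^{d}$ contains at least $\cat_{\Psi^{d}}(\Psi^{d})$ critical points of $\Psi$.
\end{thm}

\begin{thm}\label{count}
Let $k\in(c,b)$. For all small $\e>0$, the set $X_{\e}^{k}$ contains at least $\cat_{M_{\delta}}(M)$ critical points of $I_{\e}$.
\end{thm}

\begin{proof}
Fix $a\in(c,k)$, and let $\e<\e_{0}$ be so small that Lemma \ref{photo} provides $\Phi_{\e}:M\to X_{\e}^{a}$. Take a nondecreasing $\theta\in C^{1}(\R)$ with $\theta(r)=r$ for $r\le k$ and $\theta$ constant on $[b,\infty)$, and set $\theta(\infty)=\theta(b)$. Note that $\theta(r)>k$ for $r>k$. On $\Sp_{\e}$ define
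$$
\Psi(u)=\theta(I_{\e}(u))\ \mbox{ if }\beta_{\e}(u)\in M_{\delta},\qquad\Psi(u)=\theta(b)\ \mbox{ otherwise}.
$$
Then $\Psi$ is constant outside the closed set $X_{\e}^{b}$. Near each point of $X_{\e}^{b}$ it equals $\theta\circ I_{\e}$, by Lemma \ref{well}$(a)$. So $\Psi\in C^{1}(\Sp_{\e},\R)$. Moreover $\Psi^{d}=X_{\e}^{d}$ for $d\le k$, and $\Psi'=I_{\e}'$ on $X_{\e}^{k}$.

If every $d\in(a,k)$ is a critical value of $\Psi$, there are infinitely many critical points in $X_{\e}^{k}$. Otherwise, choose $d\in(a,k)$ that is not critical. By Lemma \ref{well}$(b)$ and Theorem \ref{LS}, the set $X=X_{\e}^{d}$ contains at least $\cat_{X}(X)$ critical points. If a closed set $A\subset X$ is contracted in $X$ by a homotopy $\mathcal{H}$, then the closed set $\Phi_{\e}^{-1}(A)$ is contracted in $M_{\delta}$ by $(t,y)\mapsto\beta_{\e}(\mathcal{H}(t,\Phi_{\e}(y)))$. Hence $\cat_{X}(X)\ge\cat_{M_{\delta}}(M)$.
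\end{proof}

\noindent
To pass to pointwise statements we need three linear facts.
\begin{itemize}
\item[$(L_1)$] The operator $((-\Delta)^{s}+V_{0})^{-1}$ is the convolution with an even function $G\ge0$, and $G\in L^{a}$ for $1\le a<\p/2$. Indeed, $G=\int_{0}^{\infty}e^{-V_{0}t}P_{t}\,dt$, where the fractional heat kernel $P_{t}$ is a probability density bounded by $Ct^{-N/(2s)}$, so that $|P_{t}|_{a}\le Ct^{-\frac{N}{2s}(1-\frac1a)}$. See also \cite{FQT}.
\item[$(L_2)$] If $z\in H^{s}(\R^{N})\cap L^{\infty}(\R^{N})$ and $(-\Delta)^{s}z\in L^{\infty}_{loc}(\R^{N})$, then $z$ is continuous \cite[Theorem 1.1]{RS}.
\item[$(L_3)$] If $0\le z\in H^{s}(\R^{N})$ and $W\ge0$ are continuous, and $(-\Delta)^{s}z+Wz\ge0$ weakly in every ball, then $z>0$ everywhere or $z\equiv0$ \cite[Theorem 1.4]{DQ}.
\end{itemize}

\begin{lem}\label{mean}
There is a continuous function $\Gamma\ge0$, vanishing at infinity and independent of $\e$, with the following property. Every nonzero critical point $z$ of $J_{\e}$ with $J_{\e}(z)\le2c$ is continuous and positive, vanishes at infinity, and satisfies
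\begin{equation}\label{mv}
z^{\p}\le\Gamma*z^{\p}\quad\mbox{in }\R^{N}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{AR}, $\|z\|_{\e}^{2}\le8c$. Testing with $z^{-}=\max\{-z,0\}$ gives $0=(z,z^{-})_{\e}\le-\|z^{-}\|_{\e}^{2}$, so $z\ge0$. Let $g=(K*F(z))f(z)\ge0$. Since $V_{\e}\ge V_{0}$, we have $(z,\varphi)_{0}\le\int g\varphi=\Sigma'(z)\varphi$ for $0\le\varphi\in C_{c}^{\infty}$, and by density for $0\le\varphi\in H_{0}$. Taking $\varphi=G*\psi$ with $0\le\psi\in C_{c}^{\infty}$ gives $\int z\psi\le\int(G*g)\psi$. Therefore
$$
z\le G*g\le G*(W_{1}z)+G*(W_{2}z),\qquad W_{1}=C\,K*F(z),\quad W_{2}=W_{1}z^{q-2}.
$$
Define $a_{1}=\sigma$ and $\frac{1}{a_{2}}=\frac{1}{\sigma}-\frac{q-2}{\p}$. Since $q\sigma<\p$, we have $1<a_{1}<a_{2}<\p/2$. By \eqref{hls} and H\"older's inequality, $|W_{i}|_{a_{i}'}\le C$. Applying H\"older's inequality twice, the second time for the finite measure $G^{a_{i}}dx$, we get
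$$
G*(W_{i}z)\le C\left(G^{a_{i}}*z^{a_{i}}\right)^{1/a_{i}}\le C\left(G^{a_{i}}*z^{\p}\right)^{1/\p}.
$$
Thus $z^{\p}\le\gamma*z^{\p}$ a.e., where $\gamma=C(G^{a_{1}}+G^{a_{2}})$ depends neither on $z$ nor on $\e$.

By $(L_1)$, $\gamma\in L^{m'}$ for some large integer $m$. Inserting the last inequality into itself gives \eqref{mv} a.e., with $\Gamma=\gamma^{*m}$, the $m$-fold convolution of $\gamma$. By Young's inequality $\gamma^{*(m-1)}\in L^{m}$. So $\Gamma$ is the convolution of an $L^{m}$ function with an $L^{m'}$ function, and hence it is continuous and vanishes at infinity. The same is true of $\Gamma*z^{\p}$, since $z^{\p}\in L^{1}$.

In particular $z$ is bounded and vanishes at infinity. Then $F(z)\in L^{1}\cap L^{\infty}$, so $K*F(z)$ and $g$ are bounded, and $(-\Delta)^{s}z=g-V_{\e}z\in L^{\infty}_{loc}$. By $(L_2)$, $z$ is continuous, so \eqref{mv} holds everywhere. By $(L_3)$, $z>0$.
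\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{count} holds for each fixed $k\in(c,b)$. By a diagonal choice, there are $\e_{\delta}>0$ and levels $k(\e)\in(c,b)$, with $k(\e)\to c$ as $\e\to0$, such that for every $\e\in(0,\e_{\delta})$ the set $X_{\e}^{k(\e)}$ contains at least $\cat_{M_{\delta}}(M)$ critical points $u$ of $I_{\e}$. The corresponding functions $t_{u}u(x/\e)$ are distinct solutions of \eqref{P}. Since $b\le2c$, Lemma \ref{mean} shows that they are positive and continuous and vanish at infinity. So they attain their maxima.

Now let $\e_{n}\to0$, let $u_{n}\in X_{\e_{n}}^{k(\e_{n})}$ be any such critical points, and let $x_{n}$ be a global maximum point of $u_{n}(\cdot/\e_{n})$. Pass to a subsequence as in Lemma \ref{conc}, so that $v_{n}=u_{n}(\cdot+y_{n})\to v\ne0$ in $L^{\p}$ and $\e_{n}y_{n}\to y\in M$. The function $v_{n}$ has its maximum at $p_{n}=x_{n}/\e_{n}-y_{n}$. Inequality \eqref{mv} is invariant under translations and under multiplication by positive constants, so
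$$
|v_{n}|_{\infty}^{\p}\le\big(\Gamma*v_{n}^{\p}\big)(p_{n})=\big(\Gamma*v^{\p}\big)(p_{n})+o(1).
$$
The left side stays away from $0$ because $v\ne0$, while $\Gamma*v^{\p}$ vanishes at infinity. Hence $(p_{n})$ is bounded, and
$$
x_{n}=\e_{n}y_{n}+\e_{n}p_{n}\to y\in M .
$$
As the sequence was arbitrary, $\dist(x_{\e},M)\to0$ as $\e\to0$. By continuity of $V$, it follows that $V(x_{\e})\to V_{0}$.
\end{proof}

\end{document}
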